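# Minimal length elements in a Weyl group: homogeneity and the number of orbits

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** Throughout, $\mathbf k$ is an algebraically closed field of characteristic $p\ge0$ and $G$ is a connected reductive group over $\mathbf k$. Fix a maximal torus $T$ in a Borel subgroup $B$. Let $W$ be the Weyl group and $\ell$ its length function. Put $\mathcal B=G/B$ and $\Omega_w=BwB$.

For a conjugacy class $C$ of $W$, let $C_{min}$ be its set of shortest elements and let $\Phi(C)$ be the unipotent class attached to it in [L2]. Let $\mu(w)$ be the multiplicity of the eigenvalue $1$ of $w$ in the reflection representation. The class of $w$ is *elliptic* when $\mu(w)=0$.

If $\gamma$ is a conjugacy class of $G$, or a union of classes, put
$$\mathfrak B^\gamma_w=\{(g,xB)\in\gamma\times\mathcal B;\ x^{-1}gx\in\Omega_w\}.$$
Let $m(\gamma,w)$ be the number of $G$-orbits on $\mathfrak B^\gamma_w$, or equivalently of $B$-orbits on $\gamma\cap\Omega_w$.

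Lusztig [L3, 0.2] proved that $m(\Phi(C),w)=1$ when $C$ is elliptic and $w\in C_{min}$. He conjectured that ellipticity is unnecessary and predicted the dimension of the orbit [L3, 0.3, 4.1, 4.2]. He verified this in type $A$ and, by computer, in the exceptional types. Our first result proves the conjecture.

**Theorem 0.2.** *Let $C$ be any conjugacy class of $W$, let $w\in C_{min}$ and let $\gamma=\Phi(C)$. Then $G$ acts transitively on $\mathfrak B^\gamma_w$, and*
$$\dim\mathfrak B^\gamma_w=\tfrac12\big(\dim G_{ad}+\dim\gamma+\ell(w)-\mu(w)\big).\tag{a}$$

**0.3.** One may next ask whether $\gamma$ has to be unipotent. For elliptic $C$, the class $\Phi(C)$ has the least dimension among the classes meeting $\Omega_w$, but non-unipotent classes can share this property. Homogeneity can fail for them: for semisimple classes in exceptional groups, the computer calculations of [L4, 2.2, 2.3] give the values $m=1,2,3,10$. We determine $m(\gamma,w)$ for every $C$, every $p$ and every class of least dimension.

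For $g\in\gamma$, let $\mathcal B_g$ be the fixed point set of $g$ on $\mathcal B$ and let $d_g=d_\gamma=\dim\mathcal B_g$. The Springer action of $W$ on $H^*(\mathcal B_g)$ commutes with the centralizer $Z(g)$, so we have a $W$-module
$$\mathbb H_\gamma=H^{2d_g}(\mathcal B_g)^{Z(g)}.$$

For $r$ a prime or $0$, let $G_r$ be the group with the root datum of $G$ in characteristic $r$, and let $\Phi_r$ be its map $\Phi$. Suppose that $W$ is irreducible. Put
$$\delta_C=\min(\dim\Phi_2(C),\dim\Phi_3(C)),$$
and let $r_C\in\{2,3\}$ be the smallest prime at which this minimum is attained. Choose $w\in C_{min}$, choose $u\in\Phi_{r_C}(C)\cap\Omega_w$ in $G_{r_C}$, and put
$$\mathbb E_C=H^{2d_u}(\mathcal B_u)^{Z(u)\cap B}.$$
In 3.5 we describe this $W$-module and see that it is independent of the choices. Apart from two classes in type $G_2$ and two in type $E_8$, it is the whole top cohomology of the Springer fibre of $\Phi(C)$ in characteristic $2$.

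**Theorem 0.4.** *Let $W$ be irreducible, let $C$ be any conjugacy class of $W$ and let $w\in C_{min}$.*

(i) *The least dimension of a conjugacy class of $G$ meeting $\Omega_w$ is $\delta_C$.*

(ii) *For every conjugacy class $\gamma$ of $G$ of dimension $\delta_C$ we have*
$$m(\gamma,w)=\dim\operatorname{Hom}_W(\mathbb H_\gamma,\mathbb E_C).$$
*Each $G$-orbit on $\mathfrak B^\gamma_w$ is open and closed, of the dimension given in 0.2(a).*

(iii) *If $C$ is elliptic and $\dim\gamma>\delta_C$, then $m(\gamma,w)$ is $0$ or $\infty$.*

The new assertion is (ii). Parts (i) and (iii) go back to [L6, §5] and [L2, §5], and are reproved here. For elliptic $C$, the theorem identifies all conjugacy classes for which $\mathfrak B^\gamma_w$ is homogeneous.

**0.5.** For classical groups the multiplicity has a closed form. Let $p\ne2$ and let $G$ be $Sp(\mathbf V)$ or $SO(\mathbf V)$, with $W$ irreducible. Partitions are extended by zeros. Call $i\ge1$ a *tie* of a Jordan type $a=(a_1\ge a_2\ge\dots)$ if the list $a_1,\dots,a_i$ contains an odd number of odd terms (for $Sp$), or an odd number of even terms (for $SO$).

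Let $g\in G$ have Jordan types $a^+,a^-$ at the eigenvalues $1,-1$. Choose one eigenvalue from each remaining pair $\{z,z^{-1}\}$, and let $\kappa$ be the termwise sum of their Jordan types. Put
$$e(g)=\#\{i;\ i\text{ is a tie of both }a^+\text{ and }a^-,\ \kappa_i>\kappa_{i+1}\}.$$
Let $\hat\gamma$ be the class of $g$ under the full isometry group. It is one $G$-class, except in type $D$, where it may be two.

**Theorem 0.6.** *Let $w\in C_{min}$. If $\hat\gamma$ has dimension $\delta_C$ and meets $\Omega_w$, then $m(\hat\gamma,w)=2^{e(g)}$.*

**0.7.** Theorem 0.2 is proved in §1 by a uniform reduction to the elliptic case. That case is an input to this paper; we do not give a new proof of it. In §2 we attach to $w$ a graded $W$-module which controls $\gamma\cap\Omega_w$ for all $\gamma$ in all characteristics. Theorem 0.4 follows in §3, with the help of two facts read from published tables (see 3.1). Theorem 0.6 and its analogue for $p=2$ are proved in §4. In §5 we show that Theorem 0.2 does not extend to a connectedness statement for larger unipotent classes.

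Several ideas in §2 have earlier sources. Weyl group representations attached to Bruhat cells through the Springer resolution are studied by Lusztig–Yun [LY] and Trinh [Tr]. Cell decompositions which do not vary with the eigenvalues are used by Mellit [Me]. The argument in 2.4 follows Borho–MacPherson [BM]. The comparison of arbitrary classes with unipotent classes in characteristics $2$ and $3$ underlies Lusztig's strata [L6]. The modules $H^{2d_g}(\mathcal B_g)$ are used in [L7] to refine those strata.

**0.8. Notation.** Let $S$ be the set of simple reflections, $U$ the unipotent radical of $B$, $U^-$ its opposite, and $N=\dim\mathcal B$. Recall that $\dim\gamma=2N-2d_\gamma$. We write $\mathcal Z_H$ for the centre of $H$ and $Z_H(g)=Z(g)\cap H$. Cohomology has coefficients in $\Lambda=\bar{\mathbf Q}_l$, where $l\notin\{2,3,5,p\}$ is prime. An intersection complex is normalized to be a local system in degree $0$ on its open stratum. The Springer action is that of [L1], in which the regular class gives the trivial representation. Subsection numbers in [L2]–[L6] refer to the arXiv versions.

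## 1. Reduction to a Levi subgroup

**1.1.** Let $C$ be elliptic and $w\in C_{min}$. The following results are known in all characteristics.

(a) *$\Phi(C)\cap\Omega_w$ is one $B$-orbit, and $\dim\Phi(C)=\dim G_{ad}-\ell(w)$* [L3, 0.2, 4.1].

(b) *$\Phi(C)$ lies in the closure of every unipotent class meeting $\Omega_w$* ([L2, 0.4], [L3, 4.8], [LX]).

(c) *For $g\in\Omega_w$ we have $Z_U(g)=1$. Hence $Z_B(g)$ embeds in the fixed group $T^w$, and $Z_B(g)/\mathcal Z_G$ is finite* ([L2, 5.2], [HL]).

For the rest of this section, $C$ is arbitrary and $w\in C_{min}$. Let $K\subset S$ be the support of $w$. Let $P=LU_P$ be the standard parabolic subgroup of type $K$, with $T\subset L$, and let $P^-=LU_P^-$ be its opposite.

The class of $w$ in the Weyl group $W_K$ of $L$ is elliptic, and $w$ has minimal length in it [GP, 3.1.12]. Thus $\mu(w)=|S|-|K|$. Let $\gamma_L$ be the unipotent class of $L$ attached to this class. Then $\gamma_L\subset\Phi(C)$; see [L3, 4.3].

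Put $B_L=B\cap L$ and $\Omega_w^L=B_LwB_L$, so that $\Omega_w=\Omega_w^LU_P$. Write $g\mapsto g_L$ for the projection $P\to L$. Choose a cocharacter $\chi$ of $\mathcal Z_L$ such that
$$g_L=\lim_{z\to0}\chi(z)g\chi(z)^{-1}\qquad(g\in P).$$
In particular, $g_L$ lies in the closure of the class of $g$.

**1.2.** Let $\gamma$ be a conjugacy class of $G$, let $y\in\gamma\cap L$, and let $\gamma'$ be the $L$-class of $y$. We show:

(a) *$\gamma'$ is open and closed in $\gamma\cap L$;*

(b) *$\gamma\cap yU_P$ is the $U_P$-class of $y$;*

(c) *this $U_P$-class has dimension $\frac12(\dim\gamma-\dim\gamma')$.*

Statements (a) and (b) are special cases of results of [Ri] and [BMRT]. We include a direct proof.

The set $X=\{xyx^{-1};x\in U_PP^-\}$ is open in $\gamma$, because the orbit map $G\to\gamma$ is open. Let $g\in X\cap P$, and write $g=vxyx^{-1}v^{-1}$ with $v\in U_P$ and $x\in P^-$. Then
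$$v^{-1}gv=xyx^{-1}\in P\cap P^-=L.$$
Projecting from $P$ shows that this element is $g_L$. Projecting from $P^-$ shows that it lies in $\gamma'$.

It follows that $X\cap L=\gamma'$. So all $L$-classes in $\gamma\cap L$ are open, hence also closed. This proves (a). If $g\in\gamma\cap yU_P$, then $g\in X$, since $X$ is a $\chi$-stable neighbourhood of $y=g_L$ in $\gamma$. Hence $g=vyv^{-1}$, which proves (b).

Uniqueness of factorization in $U_PLU_P^-$ gives
$$\dim Z(y)=\dim Z_{U_P}(y)+\dim Z_L(y)+\dim Z_{U_P^-}(y).$$
So the dimensions of the $U_P$-class and the $U_P^-$-class of $y$ add up to $\dim\gamma-\dim\gamma'$. By [L1, 1.2(a)], each of $\gamma\cap yU_P$ and $\gamma\cap yU_P^-$ has at most half this dimension. This proves (c).

**1.3.** Assume that $\bar\gamma-\gamma$ does not meet $\Omega_w$. If $g\in\gamma\cap\Omega_w$, then $g_L\in\bar\gamma\cap\Omega_w^L\subset\gamma$. By 1.2(b), the fibres of the surjection $\gamma\cap\Omega_w\to\gamma\cap\Omega_w^L$ are $U_P$-classes. Therefore:

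(a) *$g\mapsto g_L$ gives a bijection from the $B$-orbits on $\gamma\cap\Omega_w$ to the $B_L$-orbits on $\gamma\cap\Omega^L_w$.*

Let $\gamma'\subset\gamma$ be an $L$-class meeting $\Omega_w^L$. Put
$$h_\gamma=\tfrac12(\dim\gamma+\ell(w)+|K|),\qquad c=\dim\gamma'-\dim L_{ad}+\ell(w).$$
By 1.1(c), every $B_L$-orbit on $\gamma'\cap\Omega^L_w$ has dimension $\dim B_L/\mathcal Z_L$. Since $L$ is smooth,
$$\dim(\gamma'\cap\Omega^L_w)\ge\dim\gamma'+\dim\Omega_w^L-\dim L=\dim B_L/\mathcal Z_L+c.$$
We also have $\dim B_L/\mathcal Z_L+\frac12(\dim\gamma-\dim\gamma')=h_\gamma-c/2$. With 1.2(c) this gives:

(b) *each $B$-orbit above $\gamma'$ has dimension $h_\gamma-c/2$, and the union of these orbits has dimension at least $h_\gamma+c/2$.*

When $L=G$, statement (b) needs no assumption on $\bar\gamma-\gamma$. If $\dim(\gamma\cap\Omega_w)\le h_\gamma$, then (b) forces $c=0$ for every $\gamma'$. Hence:

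(c) *if $\dim(\gamma\cap\Omega_w)\le h_\gamma$, then all $B$-orbits on $\gamma\cap\Omega_w$ have dimension $h_\gamma$. They are finite in number, and each is open and closed.*

Note that $N+h_\gamma$ is the right hand side of 0.2(a).

**1.4.** We prove Theorem 0.2. Let $\gamma=\Phi(C)$ and let $g\in\Omega_w$ be unipotent. By 1.1(b) for $L$, the closure of the $L$-class $\gamma'$ of $g_L$ contains $\gamma_L$. As in [L2, 1.1], we deduce:

(a) *$\Phi(C)$ lies in the closure of every unipotent class meeting $\Omega_w$.*

In particular, 1.3 applies to $\gamma$. Now suppose that $g\in\gamma$. Then $\gamma'$ and $\gamma_L$ both lie in $\gamma\cap L$, and $\gamma'$ is closed there by 1.2(a). So $\gamma'=\gamma_L$.

Thus $\gamma\cap\Omega_w^L=\gamma_L\cap\Omega_w^L$. By 1.1(a), this is one $B_L$-orbit and $c=0$. By 1.3(a),(b) we obtain:

(b) *$\bar\gamma\cap\Omega_w=\gamma\cap\Omega_w$ is one $B$-orbit, of dimension $h_\gamma$.*

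This proves Theorem 0.2.

## 2. A family of Springer sheaves

**2.1.** In 2.1–2.3 we regard $G,B,T$ as split group schemes over $A=\mathbf Z[1/l]$. Let
$$\tilde G=\{(g,xB);\ x^{-1}gx\in B\}.$$
Define $\pi:\tilde G\to G$ by $\pi(g,xB)=g$, and let $\tau(g,xB)$ be the image of $x^{-1}gx$ in $T=B/U$. The map $f=(\pi,\tau):\tilde G\to G\times T$ is proper. Put $\mathcal K=f_!\Lambda$.

For a point $t$ of $T$, let $\tilde G_t=\tau^{-1}(t)$, let $\mathcal K_t$ be the restriction of $\mathcal K$ to $G\times\{t\}$, and let $W(t)$ be the stabilizer of $t$ in $W$.

Let $t,t'$ be points of $T$ over an algebraically closed field. The part of $\tilde G_t\times_G\tilde G_{t'}$ where the two flags have relative position $y$ is a bundle over $G/(B\cap{}^yB)$ with fibre $tU\cap{}^y(t'U)$. Hence:

(a) *$\tilde G_t\times_G\tilde G_{t'}$ is partitioned into irreducible pieces of dimension $2N$, indexed by $\{y\in W;y(t')=t\}$.*

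Let $W$ act on $G\times T$ through the second factor. Let $T'\subset T$ be the open set where no root takes the value $1$. Over $T'$ we have $\tilde G=G/T\times T'$, and $f$ is equivariant for the action $v(xT,t)=(xv^{-1}T,v(t))$. We show:

(b) *the resulting $W$-equivariant structure on $\mathcal K|_{G\times T'}$ extends uniquely to $\mathcal K$.*

For $v\in W$, let $Z$ be the fibre product of $vf$ and $f$, with structure map $a:Z\to\operatorname{Spec}A$. The scheme $\tilde G$ is smooth of relative dimension $n=\dim G$. Base change and duality give
$$\operatorname{Hom}(v_*\mathcal K,\mathcal K)=H^{-2n}(Z,a^!\Lambda(-n)),$$
and likewise over $T'$. By (a), the closed part $Z_0$ of $Z$ above $T-T'$ has relative dimension at most $n-1$. So $(a|_{Z_0})^!\Lambda$ lies in degrees $\ge-2n+2$, and cohomology with supports in $Z_0$ vanishes in degrees $-2n$ and $-2n+1$. Restriction to $G\times T'$ is therefore bijective on these Hom spaces. This proves (b), including the cocycle condition.

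Over an algebraically closed field, the induced action on $\pi_!\Lambda$ is the Springer action, since the two agree on the regular semisimple set.

**2.2.** Call a sheaf on $T$ or on $\operatorname{Spec}A$ *Tate* if it is lisse and its composition factors have the form $\Lambda(j)$. Such sheaves are closed under kernels, cokernels and extensions. For $w\in W$, let $\tau_w$ be the restriction of $\tau$ to $\pi^{-1}(\Omega_w)$. We show:

(a) *the sheaves $R^i\tau_{w!}\Lambda$ are Tate.*

Partition $\pi^{-1}(\Omega_w)$ according to the Schubert cell $BvB/B$ containing $xB$. The piece indexed by $v$ is isomorphic to $\mathbf A^{\ell(v)}\times(\Omega_w\cap{}^vB)$. Write
$${}^vB=T\,({}^vU\cap U^-)\,({}^vU\cap U).$$
Since $T\Omega_wU=\Omega_w$, the piece is isomorphic over $T$ to $T\times\mathbf A^N\times Y_{w,v^{-1}}$, where
$$Y_{y,z}=ByB/B\ \cap\ vBzB/B.$$

It remains to see that the compactly supported direct images of $Y_{y,z}$ on $\operatorname{Spec}A$ are Tate. We use the standard recursion (compare [Cu]). The scheme $Y_{1,z}$ is empty or $\operatorname{Spec}A$. Suppose that $s\in S$ and $ys<y$, and project $ByB/B$ to $BysB/B$ along lines of type $s$.

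If $zs>z$, this identifies $Y_{y,z}$ with $Y_{ys,zs}$. If $zs<z$, it partitions $Y_{y,z}$ into two parts. One is a $\mathbf P^1$-bundle over $Y_{ys,zs}$ with one section removed. The other is a $\mathbf P^1$-bundle over $Y_{ys,z}$ with two disjoint sections removed. Induction on $\ell(y)$ proves (a).

**Proposition 2.3.** *For $w\in W$ there are $W$-modules $M^i_w$ such that, for every geometric point $t$ of $T$, of any characteristic different from $l$,*
$$H^i_c(\Omega_w,\mathcal K_t)\cong M^i_w\quad\text{as }W(t)\text{-modules}.$$

The left hand side is the stalk at $t$ of $R^i\tau_{w!}\Lambda$, which is $W$-equivariant by 2.1(b) and Tate by 2.2(a).

Let $\mathcal F\ne0$ be any equivariant Tate sheaf on $T$. Choose $j$ with $V=\operatorname{Hom}(\Lambda(j),\mathcal F)\ne0$. Then $V$ is a $W$-module. Since $T$ is connected, $V\otimes\Lambda(j)$ is an equivariant subsheaf of $\mathcal F$. By induction on the rank, $\mathcal F$ has an equivariant filtration with quotients of this form. We take for $M^i_w$ the direct sum of the modules $V$ obtained in this way. The proposition follows.

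**2.4.** We now work over an algebraically closed field, and fix $t\in T$. By 2.1(a), the map $\tilde G_t\to G$ is semismall onto its image and $\dim\operatorname{End}(\mathcal K_t)=|W(t)|$.

The sheaves $R^i\tau_!\Lambda$ are constant, because $\tilde G\to\mathcal B\times T$ is an affine space bundle. Computing over $T'$, we find that their global sections form the $W$-module $H^*_c(G/T)$, which is the regular representation. So $\Lambda[W(t)]$ acts faithfully on $H_c^*(G,\mathcal K_t)$. It follows that $\operatorname{End}(\mathcal K_t)=\Lambda[W(t)]$. The decomposition theorem [BBD] now gives
$$\mathcal K_t=\bigoplus_{V\in\operatorname{Irr}W(t)}V\otimes IC(\bar\gamma_V,\mathcal L_V)[-2d_{\gamma_V}].\tag{a}$$
Here $\gamma_V$ is a class with semisimple part conjugate to $t$, $\mathcal L_V$ is an irreducible equivariant local system on it, and the pairs $(\gamma_V,\mathcal L_V)$ are distinct.

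Let $g=tu$ be a Jordan decomposition and let $\gamma$ be the class of $g$. By the support conditions for intersection complexes, only the terms with $\gamma_V=\gamma$ contribute to $\mathcal H^{2d_g}(\mathcal K_t)_g$. This space has nonzero $Z(g)$-invariants, so there is a unique $V=V_\gamma$ with $(\gamma_V,\mathcal L_V)=(\gamma,\Lambda)$. Since $\tau(\mathcal B_g)$ is the $W$-orbit of $t$, we get
$$\mathbb H_\gamma=\operatorname{Ind}_{W(t)}^WV_\gamma.\tag{b}$$
Proposition 2.3 and Frobenius reciprocity now give
$$\dim H_c^{i-2d_\gamma}\big(\bar\gamma\cap\Omega_w,IC(\bar\gamma,\Lambda)\big)=\dim\operatorname{Hom}_W(\mathbb H_\gamma,M^i_w).\tag{c}$$

For $t=1$ in characteristic $r$, formula (a) is the Springer correspondence of $G_r$. We write it as $E\mapsto(\gamma_r(E),\mathcal L_r(E))$ and put $d_r(E)=d_{\gamma_r(E)}$. Then
$$[M_w^i:E]=\dim H_c^{i-2d_r(E)}\big(\overline{\gamma_r(E)}\cap\Omega_w,\ IC(\overline{\gamma_r(E)},\mathcal L_r(E))\big).\tag{d}$$

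Finally, let $H=Z(t)^0$, with Weyl group $W_H\subset W(t)$. We write $d_r^H$ for the function $d_r$ of $H$. Over the open subset of $T$ where no root outside $H$ takes the value $1$, we have $\tilde G=G\times^H\tilde H$. The two $W_H$-equivariant structures agree over $T'$, hence agree by the uniqueness argument of 2.1. This gives the usual formula (compare [L6, 2.2])
$$\mathcal H^i(\mathcal K_t)_{tu}=\bigoplus_{x\in Z(t)/H}H^i(\mathcal B^H_{x^{-1}ux})$$
as $W_H$-modules, where $\mathcal B^H$ is the flag variety of $H$. In characteristic $r$ it implies:

(e) *every constituent $E'$ of $V|_{W_H}$ has $d^H_r(E')=d_{\gamma_V}$. Moreover, $V_\gamma$ contains the Springer representation of $W_H$ attached to $u$ and the constant local system.*

**2.5.** Let $R$ be a complete discrete valuation ring over $A$, with algebraically closed residue field of characteristic $r$ and fraction field of characteristic $r'$. Let $t\in T(R)$ reduce to $1$. Let $\bar t$ be its geometric generic point and put $H=Z(\bar t)^0$. We show:

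(a) *if $E\in\operatorname{Irr}W$ contains $E'\in\operatorname{Irr}W_H$, then $d_r(E)\ge d^H_{r'}(E')$.*

Choose $V\in\operatorname{Irr}W(\bar t)$ with $E'\subset V\subset E$. Since $\tilde G_t$ is smooth over $R$ and proper over $G_R$, the complex of nearby cycles of $\mathcal K_{\bar t}$ is $\mathcal K_1$. This identification respects $W(\bar t)$, which acts on $\mathcal K_t$ over $R$.

Hence the $V$-isotypic part of $\mathcal K_1$ is supported on the special fibre of the closure of $\gamma_V$. That fibre has dimension at most $\dim\gamma_V$. Since $V\subset E$, the support contains $\gamma_r(E)$. Thus $d_r(E)\ge d_{\gamma_V}$, and (a) follows from 2.4(e).

We use (a) in two situations. For the first, take $t=\chi(1+z)$ over a power series ring in $z$, where $\chi$ is a cocharacter with centralizer $H$. For the second, take $R$ of mixed characteristic.

(b) *If $H$ is a Levi subgroup of a parabolic subgroup, then $d_r(E)\ge d_r^H(E')$.*

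(c) *If $H$ is the connected centralizer in $G_0$ of an element whose order is a power of the prime $r$, then $d_r(E)\ge d_0^H(E')$. In particular, $d_r\ge d_0$.*

## 3. Proof of Theorem 0.4

**3.1.** In this section $W$ is irreducible. In type $G_2$ or $E_8$, let $E^\sharp$ be the Springer representation of the unipotent class $(\tilde A_1)_3$ or $(A_7)_3$ respectively, which exists only in characteristic $3$. We need two tabulated facts. The first is read from the explicit Springer correspondence in [L1, §§12–13] and [Sp]. The second is read from [L5, 2.2, 2.6].

(a) *For odd primes $r$ we have $d_r(E)=d_0(E)$, unless $r=3$ and $E=E^\sharp$. In types $A$ and $E_6$ we also have $d_2=d_0$.*

(b) *In each of the types $G_2,E_8$, exactly one $C$ has $\Phi_3(C)=\gamma_3(E^\sharp)$. For this class, $\dim\Phi_3(C)<\dim\Phi_2(C)$.*

Put $d_*(E)=\max(d_2(E),d_3(E))$. By (a) and 2.5(c), we have $d_*\ge d_r$ for all $r$, and $d_*(E)=d_2(E)$ unless $E=E^\sharp$.

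**Proposition 3.2.** *For any conjugacy class $\gamma$ of $G$, every constituent $E$ of $\mathbb H_\gamma$ satisfies $d_*(E)\ge d_\gamma$.*

Let $t,H$ be as in 2.4. By 2.4(b),(e), $E$ contains some $E'\in\operatorname{Irr}W_H$ with $d^H_p(E')=d_\gamma$. It suffices to find $r$ with $d_r(E)\ge d_p^H(E')$.

By 2.5(b), we may replace $G$ by the Levi subgroup centralizing $\mathcal Z_H^0$, and $E$ by a constituent of its restriction which contains $E'$. The type $A$ factors of this Levi subgroup lie in $H$, and for them $d_r$ is independent of $r$. There is at most one other simple factor. So we may assume that $G$ is simple and adjoint and that $H$ is semisimple.

If $H=G$, take $r=p$. Otherwise the root system of $H$ is obtained by deleting from the extended Dynkin diagram a node with coefficient $k\in[2,6]$, not divisible by $p$ (see [Bo]). The same root system belongs to the connected centralizer of an element $t_0\in G_0$ of order $k$. Each simple factor of $H$ has type $A$ or $E_6$, or else has type $B,C,D$ or $E_7$ with $k$ even. Hence $d_p^H=d_0^H$ by 3.1(a). If $k$ is a prime power, 2.5(c) finishes the proof.

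If $k=6$, then $G$ has type $E_8$ and $H$ has type $A_5A_2A_1$. The group $H'=Z(t_0^2)^0$ has type $E_6A_2$, and $H$ corresponds to the connected centralizer of $t_0^3$ in $H'$. Choose $E''\in\operatorname{Irr}W_{H'}$ with $E'\subset E''\subset E$. By 2.5(c) and 3.1(a),
$$d_3(E)\ge d_0^{H'}(E'')=d_2^{H'}(E'')\ge d_0^H(E').$$
This completes the proof.

**3.3.** Fix $C$ and $w\in C_{min}$. With $K$ as in 1.1, put
$$d=N-\delta_C/2,\qquad h=\tfrac12(\delta_C+\ell(w)+|K|).$$
Let $E\in\operatorname{Irr}W$ satisfy $d_*(E)\ge d$. We show:

(a) *if $E$ occurs in some $M^i_w$, then $d_*(E)=d$ and $\gamma_{r_C}(E)=\Phi_{r_C}(C)$;*

(b) *$[M_w^i:E]=0$ for $i>2h+2d$, and $[M_w^{2h+2d}:E]=[\mathbb E_C:E]$.*

For (a), let $r\in\{2,3\}$ be smallest with $d_r(E)=d_*(E)$. By 2.4(d), the closure of $\gamma_r(E)$ meets $\Omega_w$. By 1.4(a), it contains $\Phi_r(C)$. Thus
$$\delta_C\le\dim\Phi_r(C)\le\dim\gamma_r(E)\le\delta_C.$$
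So $d_*(E)=d$ and $\gamma_r(E)=\Phi_r(C)$. If $r=2$, then $r_C=2$ by definition. If $r=3$, then $E=E^\sharp$, and $r_C=3$ by 3.1(b). This proves (a).

For (b), put $r=r_C$. If $\gamma_r(E)\ne\Phi_r(C)$, all the multiplicities vanish, by (a) and the definition of $\mathbb E_C$. Otherwise, 1.4(b) shows that $\overline{\gamma_r(E)}\cap\Omega_w$ is the $B$-orbit of one element $u$ and has dimension $h$. Its compactly supported cohomology with coefficients in $\mathcal L_r(E)$ vanishes above degree $2h$. In degree $2h$ its dimension is
$$\dim\mathcal L_r(E)_u^{Z_B(u)}=[\mathbb E_C:E].$$
Now 2.4(d) gives (b).

**3.4.** We prove Theorem 0.4. First let $\gamma$ have the least dimension among the classes meeting $\Omega_w$. Then $\bar\gamma\cap\Omega_w=\gamma\cap\Omega_w$, so the left hand side of 2.4(c) is nonzero for some $i$. Hence some constituent $E$ of $\mathbb H_\gamma$ occurs in $M_w^i$. By 3.2 and 3.3(a), we have $d_\gamma\le d_*(E)\le d$. So no class of dimension less than $\delta_C$ meets $\Omega_w$.

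Now let $\gamma$ be any class of dimension $\delta_C$. We have just seen that $\bar\gamma-\gamma$ does not meet $\Omega_w$. By 3.2, statement 3.3(b) applies to every constituent of $\mathbb H_\gamma$. Therefore 2.4(c) gives
$$H_c^j(\gamma\cap\Omega_w)=0\quad(j>2h),\qquad\dim H_c^{2h}(\gamma\cap\Omega_w)=\dim\operatorname{Hom}_W(\mathbb H_\gamma,\mathbb E_C).$$
The first equality implies $\dim(\gamma\cap\Omega_w)\le h=h_\gamma$. By 1.3(c), the $B$-orbits are open and closed of dimension $h$. Their number is then $\dim H_c^{2h}(\gamma\cap\Omega_w)$. This proves (ii).

To finish (i), let $E\subset\mathbb E_C$ be the Springer representation of $\Phi_{r_C}(C)$ with the constant local system. By [L6, 2.2(a), 2.4(a), 2.5], $G$ has a class $\gamma$ of dimension $\delta_C$ such that, for $g\in\gamma$, the image of $H^{2d}(\mathcal B)\to H^{2d}(\mathcal B_g)$ is isomorphic to $E$. This image lies in $\mathbb H_\gamma$. By (ii), $\gamma$ meets $\Omega_w$.

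In (iii), we have $\delta_C=\dim G_{ad}-\ell(w)$ by 1.1(a). So $c>0$ in 1.3(b), and a nonempty $\gamma\cap\Omega_w$ has larger dimension than each of its orbits. Theorem 0.4 follows.

**3.5.** We describe $\mathbb E_C$ explicitly. We may take $G$ adjoint.

Suppose that $r_C=3$. Every constituent of $\mathbb E_C$ occurs in some $M^i_w$, and the proof of 3.3(a) shows that it is $E^\sharp$. So $C$ is one of the two classes in 3.1(b), and $\mathbb E_C=E^\sharp$.

Suppose that $r_C=2$, and choose $u\in\gamma_L\cap\Omega^L_w$ in $G_2$, the group in characteristic $2$. We have $Z_B(u)=Z_{B_L}(u)Z_{U_P}(u)$. The second factor is connected, since $\chi$ contracts it to $1$. The centre $\mathcal Z_L$ is also connected. By 1.1(c), the image of $Z_B(u)$ in $A(u)=Z(u)/Z(u)^0$ is therefore a subquotient of $(T/\mathcal Z_L)^w$. Its order is odd and divides the determinant $D$ of $1-w$ on the reflection representation of $W_K$.

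Hence $\mathbb E_C=H^{2d_u}(\mathcal B_u)$ whenever $A(u)$ is a $2$-group or $D$ is a power of $2$. This covers all classical types. By the tables in [L5, §2] and [Sp], it leaves only the class $A_2$ in type $G_2$ and the class $A_8$ in type $E_8$.

In these two cases $A(u)=S_3$, and $E^\sharp$ corresponds to its two-dimensional representation. By 3.3, $E^\sharp$ does not occur in $\mathbb E_C$. A subgroup of odd order acts trivially in the other irreducible representations of $S_3$. So $\mathbb E_C$ is $H^{2d_u}(\mathcal B_u)$ with the two copies of $E^\sharp$ removed.

**3.6.** As an example, take type $F_4$ and let $C$ have characteristic polynomial $(X^2-X+1)^2$. By [Sp],
$$\mathbb E_C=\phi_{9,2}\oplus\phi'_{2,4}\oplus\phi''_{2,4}.$$
One of the two-dimensional summands is trivial on the long reflections and the other is trivial on the short reflections.

For a semisimple class with centralizer $H$ we have $\mathbb H_\gamma=\operatorname{Ind}_{W_H}^W(\mathrm{sgn})$. We obtain $m=1$ for $H$ of type $A_1\tilde A_1$, and $m=2$ for $H$ of type $2A_1$. The table in the arXiv version of [L4, 2.3] has these two values interchanged, apparently by a misprint.

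## 4. Classical groups

**4.1.** Let $W_n$ be the Weyl group of type $B_n$. In this section $W$ is $W_n$ or, in type $D$, its usual subgroup of index $2$.

Following [L6], a *bipartition* of $n$ is a sequence $\lambda=(\lambda_1,\lambda_2,\dots)$ of natural numbers with sum $n$ such that $\lambda_i\ge\lambda_{i+2}$. Its *rows* are $(\lambda_1,\lambda_3,\dots)$ and $(\lambda_2,\lambda_4,\dots)$. The corresponding $E_\lambda\in\operatorname{Irr}W_n$ first occurs in the symmetric algebra $\mathrm{Sym}$ of the reflection representation in degree
$$b(\lambda)=\sum_i(i-1)\lambda_i.$$
We order sequences by comparing all partial sums. If $\lambda<\eta$, then $b(\lambda)>b(\eta)$.

We say that $\lambda$ has *excess* $(\epsilon,\epsilon')$ if $\lambda_{i+1}-\lambda_i$ is at most $\epsilon$ for odd $i$ and at most $\epsilon'$ for even $i$. An index at which equality holds is a *tie* of $\lambda$.

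We recall the Springer correspondence ([L1, §§12–13], [LS]) in this notation.

Suppose that the characteristic is not $2$. Let $a$ be a unipotent Jordan type in $Sp_{2n}$, $SO_{2n+1}$ or $SO_{2n}$. For each tie $i$ of $a$ (see 0.5), replace the equal terms $a_i,a_{i+1}$ by $a_i-1,a_{i+1}+1$. Call the result $a'$. In the three cases put, respectively,
$$\lambda_i=\frac{a'_i}2,\qquad\lambda_i=\frac{a'_i+(-1)^i}2,\qquad\lambda_i=\frac{a'_i-(-1)^i}2.$$

(a) *The Springer representation is $E_\lambda$ (in type $D$, a constituent of its restriction), and the Springer fibre has dimension $b(\lambda)$. The bipartition $\lambda$ has excess $(1,1)$, $(2,0)$ or $(0,2)$ respectively, and has the same ties as $a$.*

For characteristic $2$, put $(\epsilon,\epsilon')=(2,2)$ in types $B,C$, and $(\epsilon,\epsilon')=(0,4)$ in type $D$. Let
$$\sigma=(0,\ \epsilon,\ 4,\ 4+\epsilon,\ 8,\ 8+\epsilon,\dots).$$
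For any bipartition $\lambda$, define $\lambda^+$ by requiring that $\lambda^+-\sigma$ be the decreasing rearrangement of $\lambda-\sigma$.

(b) *To a unipotent element $u$ in characteristic $2$ is attached a bipartition $\eta$ of excess $(\epsilon,\epsilon')$ with $b(\eta)=d_u$. The space $\operatorname{Hom}_W(E_\lambda,H^{2d_u}(\mathcal B_u))$ has dimension $1$ if $\lambda^+=\eta$, and is zero otherwise.*

For a partition $\xi$, let $F_\xi$ be the corresponding representation of the symmetric group, with $F_{(m)}$ trivial. It is the Springer representation for Jordan type $\xi$ in $GL_m$.

**4.2.** Let $g=tu$ and $\hat\gamma$ be as in 0.5, and let $\gamma$ be the $G$-class of $g$. Let $\lambda',\lambda''$ correspond to $a^+,a^-$ by 4.1(a). Let $\kappa^j$ be the Jordan types whose sum is $\kappa$.

The stabilizer of $t$ in $W_n$ is $\hat W(t)=W_{n'}\times W_{n''}\times\prod_jS_{m_j}$. Put
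$$\hat V=E_{\lambda'}\boxtimes E_{\lambda''}\boxtimes(\boxtimes_jF_{\kappa^j}),\qquad X=\operatorname{Ind}_{\hat W(t)}^{W_n}\hat V.$$
We show:

(a) *$X|_W$ is the direct sum of the modules $\mathbb H_{\gamma_1}$ over the $G$-classes $\gamma_1\subset\hat\gamma$.*

Let $\rho\in\operatorname{Irr}W_H$ be the Springer representation of $u$, where $H=Z(t)^0$. It occurs exactly once in $\mathrm{Sym}^{d_g}$. The module $V_\gamma$ contains $\rho$ by 2.4(e). It also occurs in $\mathrm{Sym}^{d_g}$, by 2.4(b), because the restriction $H^{2d_g}(\mathcal B)\to\mathbb H_\gamma$ is nonzero and $W$-equivariant.

So $V_\gamma$ is the $W(t)$-submodule of $\mathrm{Sym}^{d_g}$ generated by $\rho$. Likewise, $\hat V$ is the $\hat W(t)$-submodule generated by $\rho$. In types $B,C$ this proves (a).

In type $D$, choose $x\in W_n-W$, inside $\hat W(t)$ if possible. Then $\hat\gamma=\gamma\cup{}^x\gamma$. If $\hat W(t)=W(t)$, these two classes are distinct and (a) is Mackey's formula. Otherwise $X|_W=\operatorname{Ind}_{W(t)}^W\hat V$ and $\hat V=V_\gamma+xV_\gamma$, with $xV_\gamma\cong V_{{}^x\gamma}$. If ${}^x\gamma\ne\gamma$, the two summands are non-isomorphic, so their sum is direct. If ${}^x\gamma=\gamma$, both contain the unique copy of $\rho$, so they coincide. This proves (a).

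**4.3.** Let $\eta$ have excess $(\epsilon,\epsilon')$, as in 4.1(b). Say that a $W_m$-module has *leading term* $(\eta,c)$ if all its constituents $E_\lambda$ satisfy $\lambda^+\le\eta$, and exactly $c$ of them, counted with multiplicity, satisfy $\lambda^+=\eta$.

The bipartition $\nu=\lambda'+\lambda''$ has excess $(\epsilon,\epsilon')$. Its ties are the common ties of $a^+$ and $a^-$. We show:

(a) *$\operatorname{Ind}(E_{\lambda'}\boxtimes E_{\lambda''})$ has leading term $(\nu,1)$;*

(b) *if $Y$ has leading term $(\eta,c)$ and $\xi$ is a partition, then $\operatorname{Ind}(Y\boxtimes F_\xi)$ has leading term $(\eta+\xi,2^jc)$. Here $j$ is the number of ties $i$ of $\eta$ with $\xi_i>\xi_{i+1}$. The ties of $\eta+\xi$ are the other ties of $\eta$.*

For (a), the Littlewood–Richardson rule shows that $E_\nu$ occurs once. For any other constituent $E_\lambda$, each row of $\lambda$ has the same size as the corresponding row of $\nu$ and is dominated by it. The $k$ largest terms of $\lambda-\sigma$ form initial segments of its two rows. Hence $\lambda^+\le\nu$. By strict convexity, the sum
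$$\sum_i\big((\lambda_i-\sigma_i)^2-\sigma_i^2\big)$$
is smaller for $\lambda$ than for $\nu$. It is unchanged when $\lambda$ is replaced by $\lambda^+$, so $\lambda^+\ne\nu$. This proves (a).

In (b), the last assertion is immediate. Suppose first that $\xi=(1^k)$. By Pieri's rule, $\operatorname{Ind}(E_\lambda\boxtimes F_\xi)$ is the sum of the $E_{\lambda+1_I}$, where $I$ runs over the $k$-element sets for which $\lambda+1_I$ is a bipartition. Adding $1_I$ raises the sum of the $i$ largest terms of $\lambda-\sigma$ by at most $\min(i,k)$. Therefore
$$(\lambda+1_I)^+\le\lambda^++(1^k).$$
Taking $i=k$ shows that equality holds exactly when $I$ indexes $k$ largest terms of $\lambda-\sigma$. For such $I$, the sequence $\lambda+1_I$ is a bipartition. The rows of $\lambda-\sigma$ are strictly decreasing, so no value occurs more than twice. Thus there are two such sets $I$ if $k$ is a tie of $\lambda^+$, and one otherwise. This proves (b) for one column.

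Applying this to each column of a general $\xi$ proves (b) with $F_\xi$ replaced by the module induced from the sign representation of its column group. That module is the sum of $F_\xi$ and of modules $F_{\xi'}$ with $\xi'<\xi$. By the same statement for $\xi'$, these other summands contribute only constituents with $\lambda^+\le\eta+\xi'<\eta+\xi$. This proves (b).

**4.4.** We prove Theorem 0.6. By 4.3, the module $X$ has leading term $(\nu+\kappa,2^{e(g)})$. Also $b(\nu+\kappa)=d_g$.

Let $\eta$ be the bipartition attached to $\Phi_2(C)$. Since $\dim\hat\gamma=\delta_C$, we have $b(\eta)=d_g$. By 0.4(ii), 3.5, 4.1(b) and 4.2(a), the number $m(\hat\gamma,w)$ counts the constituents $E_\lambda$ of $X$ with $\lambda^+=\eta$. If there is one, then $\eta\le\nu+\kappa$, and equality of the values of $b$ forces $\eta=\nu+\kappa$. Hence $m(\hat\gamma,w)=2^{e(g)}$, as required.

The same proof applies when $p=2$. The factor $W_{n''}$ is then absent, and $\nu$ is the bipartition attached by 4.1(b) to $g$ on its generalized $1$-eigenspace. The number of orbits is $2^e$, where $e$ counts the ties $i$ of $\nu$ with $\kappa_i>\kappa_{i+1}$.

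## 5. Larger unipotent classes

**5.1.** For elliptic $C$ and $w\in C_{min}$, one might hope that $\mathfrak B^\gamma_w$ is connected for every unipotent class $\gamma$ meeting $\Omega_w$. We show that this is false.

Let $p\ne2$ and $G=SO_{20}$. Let $w$ be the minimal length element associated in [L2, 1.6] to the negative cycle lengths $(3,3,1,1,1,1)$. Let $\gamma$ have Jordan type $(7,5,4,4)$.

(a) *$\mathfrak B_w^\gamma$ is disconnected.*

View a point of $\mathfrak B_w^\gamma$ as a pair $(g,V_*)$, with $V_*$ an isotropic flag. The rank of $(g-1)^4$ is $4$. So [L3, 1.4(a)] applies, with $k=4$ and $d=2$, to the vectors constructed in [L3, 3.1]. It shows that $\mathcal W=V_6+g^{-3}V_6$ is a nondegenerate $g$-stable subspace of dimension $12$, on which $g$ has two Jordan blocks. These blocks must have sizes $7,5$. Hence $g$ has type $(4,4)$ on $\mathcal W^\perp$.

The subspaces $(g-1)^2\mathcal W^\perp$ and $V_{10}\cap\mathcal W^\perp$ are maximal isotropic in $\mathcal W^\perp$, and they vary algebraically with $(g,V_*)$. The parity of the dimension of their intersection is therefore locally constant.

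Both parities occur. Take an element of type $(7,5)$ in $SO_{12}$, together with a flag in the relative position associated to $(3,3)$ with its image. In $SO_8$, each of the two classes of type $(4,4)$ meets the open Bruhat cell, because its closure contains $\Phi(-1)=(3,2,2,1)$. Forming orthogonal sums and concatenating the flags gives points of $\mathfrak B_w^\gamma$. The two classes in $SO_8$ are distinguished by the family of maximal isotropic subspaces containing the image of $(g-1)^2$. They therefore give opposite parities, which proves (a).

## References

[BBD] A. Beilinson, J. Bernstein, P. Deligne, *Faisceaux pervers*, Astérisque 100 (1982).

[BM] W. Borho, R. MacPherson, *Représentations des groupes de Weyl et homologie d'intersection pour les variétés nilpotentes*, C. R. Acad. Sci. Paris 292 (1981).

[BMRT] M. Bate, B. Martin, G. Röhrle, R. Tange, *Closed orbits and uniform S-instability in geometric invariant theory*, Trans. Amer. Math. Soc. 365 (2013).

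[Bo] C. Bonnafé, *Quasi-isolated elements in reductive groups*, Comm. Algebra 33 (2005).

[Cu] C. W. Curtis, *A further refinement of the Bruhat decomposition*, Proc. Amer. Math. Soc. 102 (1988).

[GP] M. Geck, G. Pfeiffer, *Characters of finite Coxeter groups and Iwahori–Hecke algebras*, Oxford, 2000.

[HL] X. He, G. Lusztig, *A generalization of Steinberg's cross-section*, J. Amer. Math. Soc. 25 (2012).

[L1] G. Lusztig, *Intersection cohomology complexes on a reductive group*, Invent. Math. 75 (1984).

[L2] G. Lusztig, *From conjugacy classes in the Weyl group to unipotent classes*, Represent. Theory 15 (2011); arXiv:1003.0412.

[L3] G. Lusztig, *Elliptic elements in a Weyl group: a homogeneity property*, Represent. Theory 16 (2012); arXiv:1007.5040.

[L4] G. Lusztig, *On C-small conjugacy classes in a reductive group*, Transform. Groups 16 (2011); arXiv:1005.4313.

[L5] G. Lusztig, *From conjugacy classes in the Weyl group to unipotent classes, II*, Represent. Theory 16 (2012); arXiv:1104.0196.

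[L6] G. Lusztig, *On conjugacy classes in a reductive group*, Progr. Math. 312 (2015); arXiv:1305.7168.

[L7] G. Lusztig, *Substrata in reductive groups*, arXiv:2603.24287.

[LS] G. Lusztig, N. Spaltenstein, *On the generalized Springer correspondence for classical groups*, Adv. Stud. Pure Math. 6 (1985).

[LX] G. Lusztig, T. Xue, *Elliptic Weyl group elements and unipotent isometries with p=2*, Represent. Theory 16 (2012); arXiv:1103.5172.

[LY] G. Lusztig, Z. Yun, *From conjugacy classes in the Weyl group to representations*, preprint (2020).

[Me] A. Mellit, *Cell decompositions of character varieties*, arXiv:1905.10685.

[Ri] R. W. Richardson, *On orbits of algebraic groups and Lie groups*, Bull. Austral. Math. Soc. 25 (1982).

[Sp] N. Spaltenstein, *On the generalized Springer correspondence for exceptional groups*, Adv. Stud. Pure Math. 6 (1985).

[Tr] M.-T. Trinh, *From the Hecke category to the unipotent locus*, arXiv:2106.07444.
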